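\documentclass[reqno]{amsart}
\usepackage{amssymb, mathtools, enumerate, tikz-cd, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Glo}{\mathrm{Glo}}
\newcommand{\Orb}{\mathrm{Orb}}
\newcommand{\PrL}{\mathrm{Pr}^{\mathrm{L}}}
\newcommand{\ffree}{f\textup{-free}}
\newcommand{\iso}{\xrightarrow{\;\sim\;}}
\renewcommand{\epsilon}{\varepsilon}
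\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Ind}{Ind}

\title{The Adams isomorphism via additivity of fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the abstract Adams isomorphism of Cnossen, Lenz, and Linskens, in its full generality and for their norm map. The argument consists of two applications of one elementary fact: fixed point functors preserve parametrized biproducts.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $N$ be a normal subgroup of a finite group $G$. The \emph{Adams isomorphism} identifies the $N$-orbits of an $N$-free genuine $G$-spectrum with its $N$-fixed points. It goes back to Adams \cite{Adams} for suspension spectra of finite complexes, and to Lewis, May, and Steinberger \cite{LMS} in general. Cnossen, Lenz, and Linskens \cite{CLL} showed that it follows formally from the Wirthm\"uller isomorphism, with no need for stability or a monoidal structure. The purpose of this article is to give a simpler proof of their theorem.

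The theorem concerns a \emph{global category}\footnote{All categories are $\infty$-categories, and diagrams commute up to homotopy.} $\Cc$, that is, a contravariant functor from the $(2,1)$-category $\Glo$ of finite groups to categories. One calls $\Cc$ \emph{equivariantly presentable} if it lands in $\PrL$ and restrictions to subgroups have left adjoints $\Ind_H^G$ satisfying base change. It is \emph{equivariantly semiadditive} if each $\Cc(G)$ is semiadditive and the norm maps from induction to coinduction are invertible. An object $X\in\Cc(G)$ is \emph{$N$-free} if $X\otimes E\Ff_N\to X$ is an equivalence, where $\Ff_N$ is the family of subgroups meeting $N$ trivially. Inflation $\Cc(G/N)\to\Cc(G)$ has a right adjoint $(-)^N$, as well as a partial left adjoint $-/N$ defined on the $N$-free objects.

\begin{introthm}[{\cite[Theorem~5.2]{CLL}}]
Suppose that the global category $\Cc$ is equivariantly presentable and equivariantly semiadditive, and that $(-)^N\colon\Cc(G)\to\Cc(G/N)$ preserves colimits. Then the natural norm map
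\[
\Nm\colon X/N\longrightarrow X^N
\]
is an equivalence for all $N$-free $X\in\Cc(G)$.
\end{introthm}

As in \cite{CLL}, this is a special case of a statement about an atomic orbital subcategory $P$ of a small category $T$. We prove that statement in full as Theorem~\ref{thm:general}.

The task is to show that the norm is invertible when $X$ is induced from a subgroup $H\in\Ff_N$. In \cite{CLL} this is first done under the extra assumption that all restriction functors have left adjoints satisfying base change, using the Hopkins--Lurie formula for the norm of a composite. To remove the assumption, the authors enlarge the universe, embed $\Cc$ into parametrized commutative monoids in parametrized presheaves, and show that the embedding respects the construction of the norm (Lemmas~4.10--4.12 and Proposition~4.13 there).

We need none of these steps. They are replaced by the observation that \emph{fixed points commute with induction} (Proposition~\ref{prop:additive}). This holds for the usual reason that a right adjoint between additive categories preserves finite sums: biproducts are characterized by equations.

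Here is how the observation is used. Put $Q=G/N$, and let $M$ be the induction of $X$ along the diagonal $G\to G\times_QG$. Both $M/(N\times e)$ and $M^{e\times N}$ are equivalent to $X$, the latter by the Wirthm\"uller isomorphism, and the norm becomes the interchange map
\[
\bigl(M^{e\times N}\bigr)/N\longrightarrow\bigl(M/(N\times e)\bigr)^N.
\]
If $X$ is induced from $H\in\Ff_N$, then $M$ is induced from some $W\in\Cc(H\times_QG)$. Applying the observation once to $H\hookrightarrow G$ and once to $H\hookrightarrow Q$ identifies the two sides, compatibly with this map, with $\Ind_H^Q(W^{e\times N})$.

\subsection*{Related work}
The theorem, the construction of the norm, and the reduction to induced objects are taken from \cite{CLL}, which contains the only other proof in this generality known to us. We reprove the preliminaries that we need from that paper, and assume none of its results.

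The tools we use are also known. The description of the Wirthm\"uller map as an identity matrix is Nardin's \cite{Nardin}, and a closely related one appears in the work of Balmer and Dell'Ambrogio on Mackey $2$-functors \cite{BD}. Proposition~\ref{prop:additive} is an instance of the principle that a functor of $P$-semiadditive categories preserving finite $P$-products preserves finite $P$-coproducts \cite[Proposition~4.6.14]{CLLGlobal}; we prove it directly, on the model of \cite[Section~VIII.2]{MacLane}. The link between ambidexterity and the interchange of limits with colimits can be found in \cite[Proposition~4.3.9]{HL} and, for parametrized categories, in \cite{CLLSpans}. Our contribution is the deduction of the abstract Adams isomorphism from the additivity of the fixed point functor itself.

For genuine $G$-spectra, the group $G\times_QG\cong N\rtimes G$ already occurs in \cite[Section~II.7]{LMS}. The point-set proof of Reich and Varisco \cite{RV}, which combines Wirthm\"uller isomorphisms with assembly maps, is close in spirit to the sketch above. Other approaches go through fiberwise duality (Hu \cite{Hu}, May and Sigurdsson \cite{MS}), rigid tensor triangulated categories (Sanders \cite{Sanders}), or the parametrized Tate construction (Quigley and Shah \cite{QS}).

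\subsection*{Outline}
Section~\ref{sec:background} fixes the setting and describes biproducts by equations. Section~\ref{sec:free} treats free objects and their orbits. The general theorem is stated and proved in Section~\ref{sec:adams}, and Section~\ref{sec:global} derives the Main Theorem from it.

\section{Background on parametrized semiadditivity}\label{sec:background}

We use the framework of \cite{CLLGlobal, CLLClefts}. Let $T$ be a small category and $P\subseteq T$ a wide subcategory.

\subsection{Finite maps and presentability}

\begin{definition}
We call a map in $\PSh(T)$ \emph{finite} if each of its base changes to a representable $S$ has the form $\coprod_{i=1}^nS_i\to S$ with all $S_i\to S$ in $P$. (In \cite{CLL} these are the maps in $\underline{\mathbb F}^P_T$.) The subcategory $P$ is \emph{atomic orbital} if every map in $P$ is finite and has a summand inclusion as its diagonal.
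\end{definition}

From now on $P$ is atomic orbital. Finite maps are stable under base change. The diagonal of any finite map $u\colon C\to S$ is a summand inclusion, as can be checked over representables. We write
\[
C\times_SC\simeq C\amalg R
\]
for the resulting decomposition, and $r_1,r_2\colon R\to C$ for the restrictions of the two projections; they come with a homotopy $ur_1\simeq ur_2$. The maps $r_i$ are finite, because the projections are finite and a summand of a coproduct of representables is the coproduct of some of them.

A \emph{$T$-category} is a functor $\Cc\colon T^\op\to\Cat$. We always extend it to a limit preserving functor on $\PSh(T)^\op$, and write $u^*=\Cc(u)$.

\begin{definition}
A $T$-category $\Cc$ is \emph{$P$-presentable} if it lands in $\PrL$, the functor $u^*$ has a left adjoint $u_!$ for every finite $u$, and for every pullback
\begin{equation}\label{eq:square}
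\begin{tikzcd}
\bar C\arrow[r,"\bar u"]\arrow[d,"\pi"'] & \bar S\arrow[d,"\pi"]\\
C\arrow[r,"u"'] & S
\end{tikzcd}
\end{equation}
in $\PSh(T)$ with $u$ finite, the Beck--Chevalley map $\bar u_!\pi^*\to\pi^*u_!$ is invertible.
\end{definition}

Let $\Cc$ be $P$-presentable. Limits in $\PrL$ are computed in $\Cat$ \cite[Proposition~5.5.3.13]{HTT}, so restriction along any map $g$ of presheaves has a right adjoint $g_*$. For any pullback \eqref{eq:square}, whether or not $u$ is finite, we let
\[
\beta_u\colon u^*\pi_*\longrightarrow\pi_*\bar u^*
\]
be the adjunct of the map $\pi^*u^*\pi_*\simeq\bar u^*\pi^*\pi_*\to\bar u^*$ given by the counit $\epsilon$. We will use two standard properties:
\begin{enumerate}
\item[(B1)] If $u$ is finite, then $\beta_u$ is invertible. Indeed, it arises from $\bar u_!\pi^*\to\pi^*u_!$ by passing to right adjoints.
\item[(B2)] The map $\beta_u$ is compatible with homotopies of $u$, and $\beta_{uv}\simeq\beta_v\circ v^*\beta_u$. Indeed, the definition is natural in the square, and both sides of the formula are adjunct to $\bar v^*\bar u^*\epsilon$.
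\end{enumerate}

Since left adjoints need not exist, it is convenient to work with universal arrows.

\begin{definition}
Let $u$ be any map of presheaves. A map $\iota\colon Y\to u^*Z$ is \emph{universal} if
\[
\Hom(Z,Z')\longrightarrow\Hom(Y,u^*Z'),\qquad h\longmapsto u^*h\circ\iota
\]
is an equivalence for all $Z'$. Dually, $\rho\colon u^*Z\to Y$ is \emph{couniversal} if it induces equivalences $\Hom(Z',Z)\simeq\Hom(u^*Z',Y)$.
\end{definition}

Whenever $u_!Y$ exists, $\iota$ is universal if and only if its adjunct $u_!Y\to Z$ is invertible, and dually for $\rho$.

\begin{lemma}\label{lem:cancel}
Let $a\colon W\to v^*Y$ be universal. Then $b\colon Y\to u^*Z$ is universal if and only if $v^*b\circ a\colon W\to(uv)^*Z$ is.
\end{lemma}
\begin{proof}
In the composite $\Hom(Z,Z')\to\Hom(Y,u^*Z')\to\Hom(W,v^*u^*Z')$, the second map is an equivalence.
\end{proof}

\subsection{Semiadditivity and biproducts}
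Let $u\colon C\to S$ be finite and $Y\in\Cc(C)$. Adjunction and (B1) give an equivalence
\[
\Hom(u_!Y,u_*Y)\simeq\Hom(Y,u^*u_*Y)\simeq\Hom(Y,\pr_{1*}\pr_2^*Y)\simeq\Hom(\pr_1^*Y,\pr_2^*Y).
\]
It sends a map $\varphi$ to its \emph{matrix}, the composite
\[
\pr_1^*Y\xrightarrow{\eta}\pr_1^*u^*u_!Y\xrightarrow{\varphi}\pr_1^*u^*u_*Y\simeq\pr_2^*u^*u_*Y\xrightarrow{\epsilon}\pr_2^*Y
\]
in $\Cc(C\times_SC)\simeq\Cc(C)\times\Cc(R)$. If $\Cc$ is pointed, the \emph{norm} $\Nm_u\colon u_!\to u_*$ of \cite[Construction~4.3.6]{CLLGlobal} is the transformation whose matrix is the identity on $C$ and zero on $R$.

\begin{definition}
A $P$-presentable $T$-category is \emph{$P$-semiadditive} if it is pointed and $\Nm_u$ is invertible for all finite $u$.
\end{definition}

Until the end of Section~\ref{sec:adams}, we fix a $P$-presentable $P$-semiadditive $T$-category $\Cc$.

\begin{lemma}\label{lem:biproduct}
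Let $u$ be finite. For maps $\iota\colon Y\to u^*Z$ and $\rho\colon u^*Z\to Y$, consider the equations
\begin{equation}\label{eq:biproduct}
\rho\circ\iota\simeq\id,\qquad r_2^*\rho\circ r_1^*\iota\simeq0,
\end{equation}
where the second composite uses the identification $r_1^*u^*Z\simeq r_2^*u^*Z$.
\begin{enumerate}[(1)]
\item If \eqref{eq:biproduct} holds, then $\iota$ is universal if and only if $\rho$ is couniversal.
\item For every universal $\iota$ there is a couniversal $\rho$ satisfying \eqref{eq:biproduct}.
\end{enumerate}
\end{lemma}
\begin{proof}
The composite $u_!Y\to Z\to u_*Y$ of the adjuncts of $\iota$ and $\rho$ has matrix $\pr_2^*\rho\circ\pr_1^*\iota$. So \eqref{eq:biproduct} says exactly that this composite is the equivalence $\Nm_u$. Now (1) follows by $2$-out-of-$3$. For (2), let $\rho$ be the adjunct of $Z\simeq u_!Y\xrightarrow{\Nm_u}u_*Y$.
\end{proof}

\section{Free and induced objects}\label{sec:free}

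Fix a map $f\colon A\to B$ in $T$. This section recalls the $f$-free objects and their orbits, with the arguments of \cite[Corollary~3.19 and Lemma~4.4]{CLL}.

Let $\Ff\subseteq P_{/A}$ be the sieve of those $p\colon C\to A$ in $P$ for which $fp$ lies in $P$ as well. Let $E\Ff\in\PSh(P_{/A})$ be the presheaf that is a point on $\Ff$ and empty elsewhere. The canonical tensoring of $\Cc$ over $P$-spaces \cite[Proposition~8.2.9]{MW} gives functors
\[
\otimes\colon\Cc(C)\times\PSh(P_{/C})\to\Cc(C)\qquad(C\in T).
\]
They preserve colimits in each variable, and for $p$ in $P$ there are natural equivalences
\[
X\otimes1\simeq X,\qquad X\otimes p_!1\simeq p_!p^*X,\qquad p_!Y\otimes K\simeq p_!(Y\otimes p^*K).
\]

\begin{definition}
An object $X\in\Cc(A)$ is \emph{$f$-free} if the map $X\otimes E\Ff\to X\otimes1\simeq X$ is invertible. Such objects span a full subcategory $\Cc(A)_{\ffree}$. We call $X$ \emph{induced} if $X\simeq p_!Y$ for some $(p\colon C\to A)\in\Ff$ and $Y\in\Cc(C)$.
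\end{definition}

\begin{lemma}\label{lem:generate}
The subcategory $\Cc(A)_{\ffree}$ is the closure of the induced objects under colimits.
\end{lemma}
\begin{proof}
It is closed under colimits since $-\otimes E\Ff$ preserves them. It contains the induced objects since $p^*E\Ff\simeq1$ for $p\in\Ff$. Conversely, $E\Ff$ is the colimit of the representables $p_!1$ with $p\in\Ff$, so $X\otimes E\Ff$ is a colimit of the induced objects $p_!p^*X$.
\end{proof}

\begin{corollary}\label{cor:orbits}
There is a colimit preserving functor $f_!^\fr\colon\Cc(A)_{\ffree}\to\Cc(B)$ with a natural equivalence $\Hom(f_!^\fr X,Z)\simeq\Hom(X,f^*Z)$.
\end{corollary}
\begin{proof}
The objects $X$ for which $\Hom(X,f^*-)$ is corepresentable are closed under colimits. They include $p_!Y$ for $p\in\Ff$, with corepresenting object $(fp)_!Y$. Hence $f_!^\fr$ exists, and the defining equivalence shows that it preserves colimits.
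\end{proof}

\section{The general Adams isomorphism}\label{sec:adams}

We keep the map $f\colon A\to B$. A bar will denote base change along $f$: for a presheaf $S$ over $B$ we put $\bar S=S\times_BA$, with projection $\pi\colon\bar S\to S$. Every map $u$ over $B$ then gives a pullback \eqref{eq:square}, and hence a map $\beta_u$. The functors $\pi_*$ play the role of fixed points. For $u=f$ the pullback reads
\[
\begin{tikzcd}[column sep=large]
\bar A=A\times_BA\arrow[r,"{\bar f=\pr_2}"]\arrow[d,"{\pi=\pr_1}"'] & \bar B=A\arrow[d,"{\pi=f}"]\\
A\arrow[r,"f"'] & B\rlap.
\end{tikzcd}
\]

\begin{construction}[{cf.~\cite[Lemma~4.5 and Construction~4.6]{CLL}}]\label{con:norm}
Assume that the diagonal $\Delta\colon A\to\bar A$ is finite. As $\pi\Delta\simeq\id\simeq\bar f\Delta$, every $X\in\Cc(A)$ comes with natural maps
\[
e\colon X\simeq\pi_*\Delta_*X\xrightarrow[\sim]{\Nm_\Delta^{-1}}\pi_*\Delta_!X,
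\qquad
b\colon\Delta_!X\simeq\Delta_!\Delta^*\bar f^*X\xrightarrow{\epsilon}\bar f^*X.
\]
These give a zig-zag
\begin{equation}\label{eq:zigzag}
X\xrightarrow{\;e\;}\pi_*\Delta_!X\xrightarrow{\pi_*b}\pi_*\bar f^*X\xleftarrow{\beta_f}f^*f_*X.
\end{equation}
For $p\in\Ff$ we have $\beta_{fp}\simeq\beta_p\circ p^*\beta_f$ by (B2), so $p^*\beta_f$ is invertible by (B1). Thus $\Hom(X',-)$ inverts all components of $\beta_f$ when $X'$ is induced, and hence by Lemma~\ref{lem:generate} when $X'$ is $f$-free. By the Yoneda lemma there is a unique lift $\nu\colon X\to f^*f_*X$, natural in $X\in\Cc(A)_{\ffree}$, with
\begin{equation}\label{eq:nu}
\beta_f\circ\nu\simeq\pi_*b\circ e.
\end{equation}
The \emph{norm map} $\Nm_f^\fr\colon f_!^\fr X\to f_*X$ is the adjunct of $\nu$.
\end{construction}

This is the norm map of \cite{CLL}. There one starts from the same zig-zag \eqref{eq:zigzag} and inverts $\beta_f$ after applying the right adjoint of the inclusion of the $f$-free objects, which by adjunction produces the lift $\nu$.

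\begin{theorem}[{\cite[Theorem~4.8]{CLL}}]\label{thm:general}
Let $f\colon A\to B$ be a map in $T$ with finite diagonal, and let $\Cc$ be $P$-presentable and $P$-semiadditive.
\begin{enumerate}[(1)]
\item The map $\Nm_f^\fr\colon f_!^\fr X\to f_*X$ is invertible for all induced $X$.
\item If $f_*$ preserves colimits, it is invertible for all $f$-free $X$.
\end{enumerate}
\end{theorem}

The proof needs one preparation, namely that fixed points commute with induction.

\begin{proposition}\label{prop:additive}
Let $u\colon C\to S$ be a map over $B$ that lies in $P$. If $\iota\colon W\to\bar u^*V$ is universal, then so is
\[
\iota^\pi\colon\pi_*W\xrightarrow{\pi_*\iota}\pi_*\bar u^*V\xrightarrow{\beta_u^{-1}}u^*\pi_*V.
\]
\end{proposition}
\begin{proof}
Base change preserves pullbacks and coproducts, so the complement of the diagonal of $\bar u$ is $\bar R$, with projections $\bar r_1$ and $\bar r_2$. Lemma~\ref{lem:biproduct}(2) therefore provides a couniversal $\rho\colon\bar u^*V\to W$ with $\rho\iota\simeq\id$ and $\bar r_2^*\rho\circ\bar r_1^*\iota\simeq0$. Put
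\[
\rho^\pi\coloneqq\pi_*\rho\circ\beta_u\colon u^*\pi_*V\to\pi_*W.
\]
By Lemma~\ref{lem:biproduct}(1), it suffices to show that $\rho^\pi$ is couniversal and that $\iota^\pi$ and $\rho^\pi$ satisfy \eqref{eq:biproduct}.

The adjunct of $\rho^\pi$ under $\pi^*\dashv\pi_*$ is $\rho\circ\bar u^*\epsilon$. So this adjunction identifies the map $\Hom(Z,\pi_*V)\to\Hom(u^*Z,\pi_*W)$ induced by $\rho^\pi$ with the equivalence $\Hom(\pi^*Z,V)\to\Hom(\bar u^*\pi^*Z,W)$ induced by $\rho$. Hence $\rho^\pi$ is couniversal.

The first equation holds because $\rho^\pi\iota^\pi\simeq\pi_*(\rho\iota)\simeq\id$. For the second, (B2) and naturality give a commutative diagram
\[
\begin{tikzcd}
r_1^*\pi_*W\arrow[r,"r_1^*\iota^\pi"]\arrow[d,"\beta_{r_1}"'] &
r_1^*u^*\pi_*V\arrow[r,"\sim"]\arrow[d,"\beta_{ur_1}"'] &
r_2^*u^*\pi_*V\arrow[r,"r_2^*\rho^\pi"]\arrow[d,"\beta_{ur_2}"] &
r_2^*\pi_*W\arrow[d,"\beta_{r_2}"]\\
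\pi_*\bar r_1^*W\arrow[r,"\pi_*\bar r_1^*\iota"'] &
\pi_*\bar r_1^*\bar u^*V\arrow[r,"\sim"'] &
\pi_*\bar r_2^*\bar u^*V\arrow[r,"\pi_*\bar r_2^*\rho"'] &
\pi_*\bar r_2^*W\rlap.
\end{tikzcd}
\]
The bottom composite is zero, since the right adjoint $\pi_*$ preserves zero objects. As $r_2$ is finite, $\beta_{r_2}$ is invertible, so the top composite is zero as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Part (2) follows from (1) by Lemma~\ref{lem:generate}, as $f_!^\fr$ and $f_*$ then both preserve colimits. For (1), let $X=p_!Y$, where $p\colon C\to A$ and $q\coloneqq fp$ lie in $P$. We have to show that $\nu\colon X\to f^*f_*X$ is universal.

The graph $\gamma\colon C\to\bar C$ of $p$ is the base change of $\Delta$ along $\bar p$. So $\gamma$ is finite and $\Delta p\simeq\bar p\gamma$, whence $\Delta_!X\simeq\bar p_!W$ for $W\coloneqq\gamma_!Y$. The unit of $\bar p_!\dashv\bar p^*$ thus gives a universal map
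\[
a\colon W\to\bar p^*\Delta_!X.
\]
The map $b\colon\Delta_!X\to\bar f^*X$ is universal too, because the composite
\[
\Hom(X,V)\to\Hom(\Delta_!X,\bar f^*V)\simeq\Hom(X,\Delta^*\bar f^*V)\simeq\Hom(X,V)
\]
is the identity. By Lemma~\ref{lem:cancel}, the map $c\coloneqq\bar p^*b\circ a\colon W\to\bar q^*X$ is universal. Proposition~\ref{prop:additive}, applied to $p$ and to $q$, now shows that $a^\pi$ and $c^\pi$ are universal.

Consider the diagram
\[
\begin{tikzcd}[column sep=huge]
\pi_*W\arrow[r,"a^\pi"]\arrow[dr,"\pi_*a"'] &
p^*\pi_*\Delta_!X\arrow[r,"p^*(\nu e^{-1})"]\arrow[d,"\beta_p"] &
p^*f^*f_*X\arrow[d,"\beta_q"]\\
& \pi_*\bar p^*\Delta_!X\arrow[r,"\pi_*\bar p^*b"'] &
\pi_*\bar p^*\bar f^*X\rlap.
\end{tikzcd}
\]
The triangle commutes by definition of $a^\pi$. The square commutes by (B2), \eqref{eq:nu}, and naturality of $\beta_p$:
\[
\beta_q\circ p^*(\nu e^{-1})\simeq\beta_p\circ p^*(\beta_f\nu e^{-1})\simeq\beta_p\circ p^*\pi_*b\simeq\pi_*\bar p^*b\circ\beta_p.
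\]
Hence $p^*(\nu e^{-1})\circ a^\pi\simeq c^\pi$. By Lemma~\ref{lem:cancel} the map $\nu e^{-1}$ is universal, and therefore so is $\nu$.
\end{proof}

\begin{remark}
The proof uses nothing about the natural map $e$ except that it is invertible. This is why we never have to compare $\Nm_\Delta$ with $\Nm_p$ or $\Nm_q$, and need no formula for the norm of a composite.
\end{remark}

\section{The Adams isomorphism for global categories}\label{sec:global}

We finally take $T=\Glo$ and let $P=\Orb$ be the wide subcategory of injective homomorphisms, which is atomic orbital \cite[Example~4.3.3]{CLLGlobal}. Equivariant presentability and equivariant semiadditivity are the names for $P$-presentability and $P$-semiadditivity in this case.

\begin{proof}[Proof of the Main Theorem]
Let $f\colon G\to G/N$ be the projection. An injection $H\to G$ belongs to $\Ff$ exactly when its image meets $N$ trivially. So $E\Ff=E\Ff_N$, the $f$-free objects are the $N$-free ones, and the functors $f_!^\fr$ and $f_*$ are $-/N$ and $(-)^N$.

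Since $f$ is surjective, it induces a fibration of one-object groupoids, so the pullback $G\times_{G/N}G$ in $\PSh(\Glo)$ is represented by the ordinary fiber product of groups. The diagonal of $f$ is then an injective homomorphism, and hence finite. Theorem~\ref{thm:general}(2) now shows that the norm is a natural equivalence $X/N\iso X^N$ on $N$-free objects.
\end{proof}

\begin{thebibliography}{CLL24b}

\bibitem[Ada84]{Adams}
J.~F. Adams, \emph{Prerequisites (on equivariant stable homotopy) for Carlsson's lecture}, Algebraic topology (Aarhus, 1982), Lect. Notes Math., vol. 1051, Springer, 1984, pp.~483--532.

\bibitem[BD20]{BD}
P.~Balmer and I.~Dell'Ambrogio, \emph{Mackey 2-functors and Mackey 2-motives}, EMS Monogr. Math., European Mathematical Society, 2020.

\bibitem[CLL23a]{CLLGlobal}
B.~Cnossen, T.~Lenz, and S.~Linskens, \emph{Parametrized stability and the universal property of global spectra}, arXiv:2301.08240 (2023).

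\bibitem[CLL23b]{CLLClefts}
B.~Cnossen, T.~Lenz, and S.~Linskens, \emph{Partial parametrized presentability and the universal property of equivariant spectra}, arXiv:2307.11001 (2023).

\bibitem[CLL24a]{CLL}
B.~Cnossen, T.~Lenz, and S.~Linskens, \emph{The Adams isomorphism revisited}, Math. Z. \textbf{308} (2024); arXiv:2311.04884.

\bibitem[CLL24b]{CLLSpans}
B.~Cnossen, T.~Lenz, and S.~Linskens, \emph{Parametrized (higher) semiadditivity and the universality of spans}, arXiv:2403.07676 (2024).

\bibitem[HL13]{HL}
M.~Hopkins and J.~Lurie, \emph{Ambidexterity in $K(n)$-local stable homotopy theory}, preprint (2013).

\bibitem[Hu03]{Hu}
P.~Hu, \emph{Duality for smooth families in equivariant stable homotopy theory}, Ast\'erisque, vol. 285, Soci\'et\'e Math\'ematique de France, 2003.

\bibitem[LMS86]{LMS}
L.~G. Lewis, Jr., J.~P. May, and M.~Steinberger, \emph{Equivariant stable homotopy theory}, Lect. Notes Math., vol. 1213, Springer, 1986.

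\bibitem[Lur09]{HTT}
J.~Lurie, \emph{Higher topos theory}, Ann. Math. Stud., vol. 170, Princeton University Press, 2009.

\bibitem[Mac98]{MacLane}
S.~Mac~Lane, \emph{Categories for the working mathematician}, 2nd ed., Grad. Texts Math., vol.~5, Springer, 1998.

\bibitem[MS06]{MS}
J.~P. May and J.~Sigurdsson, \emph{Parametrized homotopy theory}, Math. Surveys Monogr., vol. 132, American Mathematical Society, 2006.

\bibitem[MW22]{MW}
L.~Martini and S.~Wolf, \emph{Presentable categories internal to an $\infty$-topos}, arXiv:2209.05103 (2022); numbering as cited in \cite{CLL}.

\bibitem[Nar16]{Nardin}
D.~Nardin, \emph{Parametrized higher category theory and higher algebra: Expos\'e IV -- Stability with respect to an orbital $\infty$-category}, arXiv:1608.07704 (2016).

\bibitem[QS21]{QS}
J.~D. Quigley and J.~Shah, \emph{On the parametrized Tate construction}, arXiv:2110.07707 (2021).

\bibitem[RV16]{RV}
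H.~Reich and M.~Varisco, \emph{On the Adams isomorphism for equivariant orthogonal spectra}, Algebr. Geom. Topol. \textbf{16} (2016), no.~3, 1493--1566.

\bibitem[San19]{Sanders}
B.~Sanders, \emph{The compactness locus of a geometric functor and the formal construction of the Adams isomorphism}, J. Topol. \textbf{12} (2019), no.~2, 287--327.

\end{thebibliography}
\end{document}
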